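# Stability and the Localization Law of Channel Eigenstates in Smooth Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-energy form, in the unperturbed basis, of the exact eigenstates scarred by the channel orbit of coupled harmonic and coupled quartic oscillators. If the orbit is stable and the coupling avoids a set of Hausdorff dimension zero, such a state exists for every large even quantum number $N$. Its coefficients obey an explicit limit law that decays exponentially in the transverse energy. Its information entropy is $S_\infty+o(1)$ in the harmonic case and $\frac14\log N+S_\infty+o(1)$ in the quartic case. The constant $S_\infty$ diverges logarithmically at every bifurcation, and no eigenstate is localized in this way when the orbit is marginal or unstable.

---

Short periodic orbits leave visible marks on the eigenfunctions of chaotic systems [1]. In oscillators coupled by $x^2y^2$, the orbit along a coordinate axis, called the channel orbit, scars a whole series of states. Santhanam, Sheorey and Lakshminarayan [2] found numerically that these states fall off exponentially in the unperturbed basis, and that their entropy dips where the orbit loses stability. Their later work [3] reports similar dips in entanglement and takes the decay rate to be independent of the longitudinal quantum number. Approximate theories use adiabatic separation [4] or, near bifurcations, energy-averaged wavefunctions [5].

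The rigorous theory is less complete. A stable orbit carries Gaussian beam quasimodes [6], but a quasimode need not be close to any eigenfunction [7]. Hassell [8] showed that varying a parameter can give information about true eigenfunctions. With that idea, Gomes and Hassell [9] obtained sequences with positive mass on KAM tori, and Li and Zworski [10] obtained bouncing ball sequences in stretched stadia. These results hold for almost every parameter, along subsequences, and do not identify the eigenfunctions in norm.

In this Letter we identify the channel eigenfunctions in norm, for all large quantum numbers, in both models of [2]. The coupling may be arbitrarily strong, and nothing is assumed about the dynamics away from the channel. We then derive their coefficients and entropy. We borrow Hassell's variation of the parameter, and our estimates resemble those of Mourre and Wegner [11]. The new point is that $x^2y^2$ vanishes identically only along the channel orbits. As a result, every level that approaches a channel level moves faster than it as the coupling grows.

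We study
$$
H=A_x+A_y+\alpha x^2y^2,\qquad A_x=-h^2\partial_x^2+x^{2d},\qquad d\in\{1,2\},\ \alpha>0, \tag{1}
$$
on functions even in $x$ and $y$ and invariant under their exchange $\sigma$ (the $A_1$ sector). Let $\phi_n,\varepsilon_n$ be the eigenfunctions and eigenvalues of $A$. Given an even integer $N$, we fix $h\asymp1/N$ by $\varepsilon_N=1$ and put
$$
L=(H-1)/h,\qquad V=\partial_\alpha L=x^2y^2/h .
$$
For $d=2$, a dilation turns $e_NH$ into the quartic oscillator of [2]. Here $e_n$ are the levels of $-\partial^2+x^4$, and $h=e_N^{-3/4}$. For $d=1$ we obtain the perturbed oscillator of [2], with $\alpha=4\beta(N+\frac12)$.

Write $a_{k,n}$ for the coefficient of a state on the normalized symmetrization of $\phi_{N+2k}(x)\phi_n(y)$, where $n\le N+2k$ is even. The entropy is $S=-\sum|a_{k,n}|^2\log|a_{k,n}|^2$.

The channel orbit $q(t)$ satisfies $\dot q^2=4(1-q^{2d})$ and $q(0)=0$. Its half period is $T=\int_0^1(1-q^{2d})^{-1/2}dq$, and we set $\Omega=2\pi/T$. Transverse deviations obey
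$$
\dot\zeta=2\eta,\qquad \dot\eta=-2\omega^2\zeta,\qquad \omega^2=2-d+\alpha q(t)^2 . \tag{2}
$$
Let $J(\alpha)$ be the monodromy matrix over time $T$. We call $\alpha$ stable if $|\mathrm{Tr}J|<2$. For $d=2$, Yoshida's formula [12] is
$$
\mathrm{Tr}J=2\sqrt2\cos\big(\tfrac\pi4\sqrt{1+4\alpha}\big),
$$
so the stable windows are $(0,2),(6,12),(20,30),\dots$.

In both models $J\ne\pm1$ for $\alpha>0$. For $d=2$, the trace crosses $\pm2$ with nonzero slope, whereas the trace of a curve in $SL_2(\mathbb R)$ is stationary at $\pm1$. For $d=1$, (2) is Mathieu's equation, which by Ince's theorem never has two independent periodic, or two independent antiperiodic, solutions [13].

The quantum counterpart of (2) is the Floquet operator
$$
K=-i\partial_t-\partial_Y^2+\omega(t)^2Y^2
$$
on $L^2(\mathbb R/T\mathbb Z,dt/T)\otimes L^2_{\rm even}(\mathbb R)$. For stable $\alpha$, take the solution of (2) with $\zeta(t+T)=e^{i\theta}\zeta(t)$, $\mathrm{Im}(\bar\zeta\eta)=1$ and $\zeta(0)>0$. Here $\theta$ is the increase of $\arg\zeta$ over time $T$, and $\mathrm{Tr}J=2\cos\theta$. With $\psi_m$ the Hermite functions, $K$ has the orthonormal eigenbasis [14]
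$$
\Phi_{j,m}=e^{i\lambda_{j,m}t-i(m+\frac12)\arg\zeta}\,|\zeta|^{-1/2}\psi_m(Y/|\zeta|)\,e^{\frac i2\mathrm{Re}(\eta/\zeta)Y^2},
\qquad \lambda_{j,m}=j\Omega+(m+\tfrac12)\frac\theta T, \tag{3}
$$
where $j\in\mathbb Z$ and $m\ge0$ is even. Primes on $\theta,\lambda,\mu,u$ will denote $\partial_\alpha$. The Hellmann–Feynman formula gives
$$
\lambda_{j,m}'=\langle\Phi_{j,m},q^2Y^2\Phi_{j,m}\rangle=(m+\tfrac12)\frac{\theta'}T,\qquad \theta'=\int_0^Tq^2|\zeta|^2dt>0. \tag{4}
$$

To connect $K$ with $L$ we use the one-dimensional semiclassical action-angle theorem [15]. Near the level $p^2+x^{2d}=1$, the action-angle map is quantized by a microlocally unitary Fourier integral operator $U$ such that, microlocally,
$$
U^*AU=F(-ih\partial_\vartheta+h/2;h).
$$
Here $F\sim F_0+hF_1+\cdots$, and $F_0$ is the energy as a function of the action. For $\varepsilon_n$ near 1, and up to $O(h^\infty)$, one has $\varepsilon_n=F(h(n+\frac12);h)$ and $Ue^{in\vartheta}=\phi_n$. The last relation fixes the phases of the $\phi_n$, which do not affect $|a_{k,n}|$. On the level itself, $\vartheta=\pi t/T$.

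Let $\Pi_x$ be the spectral projector of $A_x$ on $[\frac13,2]$, and define $\Pi_y$ likewise. Set
$$
\mathcal E_0\big(e^{ik\Omega t}f(Y)\big)=\Pi_x\phi_{N+2k}(x)\,h^{-1/4}f(y/\sqrt h),\qquad \mathcal E=\frac{1+\sigma}{\sqrt2}\,\mathcal E_0,
$$
with $\phi_n=0$ for $n<0$. Let $\mathcal S$ be the space of functions smooth and periodic in $t$, and even and Schwartz in $Y$. For $f\in\mathcal S$, all powers of $A_y/h$ are bounded on $\mathcal E_0f$, so $\Pi_y\mathcal E_0f=O(h^\infty)$. Hence $\mathcal E$ preserves inner products on $\mathcal S$ up to $O(h^\infty)$.

By Egorov's theorem, $U^*x^2U$ is pseudodifferential, with principal symbol $q^2$ on the level. Apply it and $F$ to $e^{iN\vartheta}f$, and Taylor expand in the action about $h(N+\frac12)$. This point has an expansion in powers of $h$ because $\varepsilon_N=1$. Since $x^2$ preserves parity, only even harmonics of $\vartheta$ occur. We obtain, for $f\in\mathcal S$ and every $M$,
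$$
L\mathcal Ef=\mathcal E\sum_{i<M}h^iK_if+O(h^M),\qquad V\mathcal Ef=\mathcal E\sum_{i<M}h^i(\partial_\alpha K_i)f+O(h^M). \tag{5}
$$
Here $K_0=K$. The other $K_i$ are differential operators in $t$, affine in $\alpha$, whose coefficients are smooth and periodic in $t$ and even polynomials in $Y$. The remainders are bounded by finitely many seminorms of $f$.

**Theorem 1.** *There is a set $Z$ of Hausdorff dimension zero with the following property. Let $\alpha\notin Z$ be stable, and fix $j,m$. For every sufficiently large even $N$, the operator $L$ has a simple eigenvalue $\nu_N$, with normalized eigenfunction $\Psi_N$, such that*
$$
\nu_N=\lambda_{j,m}+O(N^{-1}),\qquad \|\Psi_N-\mathcal E\Phi_{j,m}\|=O(N^{-1}). \tag{6}
$$

For the quartic oscillator in its original units, the exact levels therefore include
$$
e_N+(m+\tfrac12)\frac\theta T\,e_N^{1/4}+O(N^{-2/3}).
$$
Unlike the adiabatic formula used in [2], this contains the stability angle.

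*Proof.* Write $\Phi=\Phi_{j,m}$ and $\lambda=\lambda_{j,m}$. Fix an integer $r\ge2$ and put $M=2r+1$.

*(i) Quasimodes.* We solve recursively
$$
(K-\lambda)f_i=\sum_{l=1}^i(\mu_l-K_l)f_{i-l},\qquad f_0=\Phi,\quad 1\le i<M .
$$
Each right side is a finite sum $\sum_{l\le l_*}c_l(t)\Phi_{0,l}$, where $l_*\ge m+2$ depends only on $m$ and $M$. On $c_l$, the operator $K-\lambda$ acts as $-i\partial_t+\lambda_{0,l}-\lambda$.

Call a compact interval $I$ of stable parameters admissible if $(l-m)\theta\notin2\pi\mathbb Z$ on $I$ for all even $l\le l_*$ with $l\neq m$. On such an interval the equations for $l\ne m$ are solvable, and the choice of $\mu_i$ makes the remaining one solvable. Everything is smooth in $\alpha$.

Put $u=\mathcal E\sum h^if_i$ and $\mu=\lambda+\sum h^i\mu_i$. By (5) and the $\alpha$-derivative of the recursion,
$$
\|(L-\mu)u\|+\|(V-\mu')u+(L-\mu)u'\|=O(h^M),\qquad \|u\|=1+O(h),\quad\|u'\|=O(1), \tag{7}
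$$
uniformly on $I$. The $\mu_i$ are real, since (7) forces $\mathrm{Im}\,\mu=O(h^M)$.

*(ii) Compactness.* Let $\alpha_N\to\alpha\in I$. Let $w_N$ be unit vectors in the spectral subspace $|L-\mu|\le h$, with $\langle V\rangle$ bounded. We claim that $v_N=\mathcal E^*w_N$ is precompact and that $\|v_N\|\to1$.

Put $(z_1,z_2,z_3,z_4)=(xy,\,p_xy,\,xp_y,\,p_xp_y)$, so that $z_1z_4=z_2z_3$. Put also $g_1=2dx^{2d-2}+2\alpha y^2$ and $g_2=2dy^{2d-2}+2\alpha x^2$. Hamilton's equations give
$$
\begin{aligned}
\tfrac d{dt}(z_2z_4)&=2z_4^2-2g_1z_1z_4-g_2z_2^2,\\
\tfrac d{dt}\big(z_1(z_2+z_3)\big)&=2z_2^2+2z_3^2+8z_1z_4-(g_1+g_2)z_1^2 .
\end{aligned}
$$
Take $G=z_2z_4+C_0z_1(z_2+z_3)$ with $C_0$ large. On the compact set $\{H\le2\}$,
$$
\dot G+Cx^2y^2\ \ge\ \sum z_i^2=(x^2+p_x^2)(y^2+p_y^2). \tag{8}
$$

We use two consequences of the semiclassical functional calculus and the sharp Gårding inequality [16]. Weyl operators with polynomial symbols are uniformly bounded on our spectral subspace. If the symbol is nonnegative on $\{H\le2\}$, their expectation there is at least $-Ch$.

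The quantization of $\dot G$ is $i[L-\mu,G]+O(h^2)$, whose expectation is $O(h)$. With $O_x=x^2-h^2\partial_x^2$, inequality (8) thus gives
$$
\langle O_xO_y\rangle\le C(\langle x^2y^2\rangle+h)\le Ch .
$$
Choose $\chi\in C_c^\infty(0,3)$ with $\chi\ge1_{[1/3,2]}$. Gårding's inequality gives $\chi(A_x)\le CO_x+Ch$, and $O_x\ge h$, so $\Pi_x\le CO_x$. It follows that
$$
\langle v_N,(Y^2-\partial_Y^2)v_N\rangle\le C,\qquad \|\Pi_x\Pi_yw_N\|^2\le Ch. \tag{9}
$$

Next, $\langle(xy)^4\rangle^2\le\langle(xy)^2\rangle\langle(xy)^6\rangle\to0$, so $(A_x+A_y-1)w_N\to0$. Two nonnegative numbers outside $[\frac13,2]$ have a sum at distance at least $\frac13$ from 1. Hence $(1-\Pi_x)(1-\Pi_y)w_N\to0$. By symmetry and (9), $\|v_N\|^2=2\|\Pi_xw_N\|^2\to1$.

By (9), $v_N$ has uniformly small tails in the Hermite index. To control the Fourier index, take the partial inner product of $\Pi_xLw_N$, which is bounded, with a fixed $\psi_l(Y)$. The terms from $A_y/h$ and $\alpha x^2Y^2$ are bounded, because $\Pi_xx^2$ is bounded. So the term from $(A_x-1)/h$ is bounded too. The numbers $(\varepsilon_{N+2k}-1)/h$ increase with $k$ and tend to $k\Omega$. Each Hermite component therefore has uniformly small tails in $k$, which proves the claim.

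*(iii) Neighbouring levels move faster.* Let $\gamma=\min_I\theta'/T$. We claim that for large $N$, all $\alpha\in I$, and all $w\perp u$ in the subspace $|L-\mu|\le h$,
$$
\langle w,(V-\mu')w\rangle\ge\gamma\|w\|^2. \tag{10}
$$
Otherwise (ii) applies to a sequence of unit counterexamples, and a subsequence of $v_N$ converges to a unit vector $v\perp\Phi$. By (5), $Kv=\lambda v$.

Thus $v$ is a combination of functions $\Phi_{j',l}$ with $l\ge m+2$, by admissibility. No two of them have the same $l$. No two have values of $l$ differing by 2, since $\theta\notin\pi\mathbb Z$. As $q^2Y^2$ couples $l$ only to $l$ and $l\pm2$, it is diagonal on these functions. By (4), its entries are at least $\lambda'+2\gamma$.

Let $g$ be a finite partial sum of the expansion of $v$. Since $V\ge0$,
$$
\langle w_N,Vw_N\rangle\ge2\,\mathrm{Re}\langle w_N,V\mathcal Eg\rangle-\langle\mathcal Eg,V\mathcal Eg\rangle\longrightarrow\langle g,q^2Y^2g\rangle\ge(\lambda'+2\gamma)\|g\|^2 .
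$$
Letting $\|g\|\to1$ contradicts the failure of (10).

*(iv) Close encounters are rare.* Let $\delta=h^r$ or $2h^r$. Let $P$ project on $|L-\mu|\le2\delta$, and put $e=Pu/\|Pu\|$. By (7), $\|(1-P)u\|=O(h^{r+1})$ and $\|P(V-\mu')u\|=O(\delta)$. Since $\|PV\|=O(1/h)$, we get $\|P(V-\mu')e\|=O(\delta)$. Together with (10), this gives
$$
P(V-\mu')P\ge\gamma\,(P-|e\rangle\langle e|)-C\delta P .
$$
Take a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and let $X=\chi((L-\mu)/\delta)$. Because $H\ge A_x+A_y$, only the lowest $Ch^{-2}$ levels can contribute to $X$ or $P$. Hence
$$
\mathrm{Tr}\,X(V-\mu')\ge\gamma(\mathrm{Tr}X-1)-C\delta h^{-2}. \tag{11}
$$

The ordered eigenvalues $\nu_i(\alpha)$ are piecewise analytic. Those in question have Lipschitz constant $O(1/h)$, since $0\le V\le H/(\alpha h)$. For almost every $\alpha$, the left side of (11) equals
$$
\sum_i\chi\Big(\frac{\nu_i-\mu}\delta\Big)\,\partial_\alpha(\nu_i-\mu).
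$$
Each term is a total derivative, whose integral over $I$ is at most $4\delta$.

By (7), at least one eigenvalue always lies within $\delta$ of $\mu$, so $\mathrm{Tr}X\ge1$. Let $B_N(\delta)\subset I$ be the set where at least two do, counted with multiplicity. There $\mathrm{Tr}X\geq2$, and integrating (11) gives
$$
|B_N(\delta)|\le C\delta h^{-2}. \tag{12}
$$

*(v) The exceptional set.* By the Lipschitz bound, points of $I$ within $ch^{r+1}$ of $B_N(h^r)$ belong to $B_N(2h^r)$. By (12), a maximal $ch^{r+1}$-separated subset of $B_N(h^r)$ therefore has $O(N^3)$ points. So $B_N(h^r)$ is covered by $O(N^3)$ intervals of length $O(N^{-r-1})$. The set of $\alpha$ lying in infinitely many $B_N(h^r)$ thus has dimension at most $4/(r+1)$.

Let $Z_{j,m,r}$ be the union of these sets over admissible intervals with rational ends. Let $Z$ consist of $\bigcup_{j,m}\bigcap_rZ_{j,m,r}$ together with the stable $\alpha$ for which $\theta/\pi$ is rational. The latter form a countable set by (4), so $Z$ has dimension zero.

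For stable $\alpha\notin Z$, there is an $r$ such that exactly one eigenvalue lies within $h^r$ of $\mu$ for all large $N$. The spectral theorem and (7) then give (6). ∎

We now take $j=m=0$, the channel states of [2], and write $\Phi=\Phi_{0,0}$ and $\lambda=\theta/2T$. For $d=1$ define
$$
b_{k,n}=\binom n{n/2}^{1/2}\int_0^Te^{i(\lambda-k\Omega)t}\Big(\frac2{\zeta-i\eta}\Big)^{1/2}\Big(\frac z2\Big)^{n/2}\frac{dt}T,\qquad z=\frac{\zeta+i\eta}{\zeta-i\eta}. \tag{13}
$$
For $d=2$ put $c_*=3\pi/4T$ and $p(s)=\sqrt{c_*}\,s^{2/3}$, and define
$$
b_k(p)=\pi^{-1/4}\int_0^Te^{i(\lambda-k\Omega)t}(-i\eta)^{-1/2}e^{-i\zeta p^2/2\eta}\,\frac{dt}T,\qquad \rho_k(s)=2|b_k(p(s))|^2\frac{dp}{ds}. \tag{14}
$$
Square roots are continuous in $t$.

**Theorem 2.** *Let $\alpha\notin Z$ be stable, and let $a_{k,n}$ and $S$ belong to the channel state $\Psi_N$.*

*(a) For $d=1$, we have $\sum(|a_{k,n}|-|b_{k,n}|)^2=O(N^{-2})$ and*
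$$
S\to S_\infty=-\sum|b_{k,n}|^2\log|b_{k,n}|^2 .
$$
*Moreover $|b_{k,n}|\le Ce^{-c(|k|+n)}$ and $\big(\sum_k|b_{k,n}|^2\big)^{1/n}\to\max_t|z|<1$.*

*(b) For $d=2$, we have $\frac12N^{1/4}|a_{k,n}|^2\to\rho_k(s)$ whenever $n/N^{1/4}\to s>0$, and*
$$
S=\tfrac14\log N+S_\infty+o(1),\qquad S_\infty=-\sum_k\int_0^\infty\rho_k\log(2\rho_k)\,ds. \tag{15}
$$
*Moreover $|b_k(p)|\le Ce^{-c(|k|+p^2)}$ and $p^{-2}\log\sum_k|b_k(p)|^2\to-1/\max_t|\eta|^2$. Writing $\alpha=\ell(\ell+1)$ with $\ell>0$,*
$$
\sum_k\int_0^\infty p^2\rho_k\,ds=\frac{\pi\alpha}{4T(2\ell+1)}\Big(1+\frac1{\sin\pi\ell}\Big)^{1/2}. \tag{16}
$$

Thus the exponential law of [2] holds for the harmonic model. For the quartic model the limiting profile instead decays like $\exp(-\mathrm{const}\cdot n^{4/3}/N^{1/3})$, and its width grows as $N^{1/4}$. In both cases the exponent is proportional to the transverse energy $\varepsilon_n/h$.

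*Proof.* Let $\tilde\phi_n$ be the eigenfunctions of $A_y/h=-\partial_Y^2+h^{d-1}Y^{2d}$. Let $\Phi^k(Y)$ be the Fourier coefficients of $\Phi$ in $t$, and put $\beta_{k,n}=\langle\tilde\phi_n,\Phi^k\rangle$. By (6), $|a|-|\beta|$ is $O(h)$ in $\ell^2$. So the two probability distributions are at $\ell^1$ distance $D=O(h)$.

In both, the mean of $|k|+n$ is $O(N)$; for $a$ this follows from $A_x+A_y\le H$. Apply the inequality $|x\log x-y\log y|\le-|x-y|\log|x-y|$, valid for $x,y\in[0,1]$ with $|x-y|\le\frac12$, and then Gibbs' inequality with weights $(1+|k|+n)^{-3}$. The entropies differ by $O(D\log(N/D))=o(1)$. We may therefore work with $\beta$.

For $d=1$, $\tilde\phi_n=\psi_n$. Expanding the Gaussian $\Phi=\pi^{-1/4}e^{i\lambda t}\zeta^{-1/2}e^{i\eta Y^2/2\zeta}$ in Hermite functions gives $\beta=b$. Since $\mathrm{Im}(\bar\zeta\eta)=1$,
$$
|z|^2=\frac{|\zeta|^2+|\eta|^2-2}{|\zeta|^2+|\eta|^2+2}<1 .
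$$
The integrand of (13) is periodic and analytic near the real axis, so a small shift of contour gives the exponential bound. Parseval's identity in $t$ gives the exact rate. This proves (a).

For $d=2$, $b_k$ is the unitary Fourier transform of $\Phi^k$. We have $\mathrm{Re}(i\zeta/\eta)=|\eta|^{-2}$, so the same contour shift gives the bound on $b_k$. Parseval's identity gives
$$
\sum_k|b_k(p)|^2=\int_0^T\frac{e^{-p^2/|\eta|^2}}{\sqrt\pi\,|\eta|}\frac{dt}T, \tag{17}
$$
and the exact rate follows.

The second moment of (17) is $\int_0^T|\eta|^2dt/2T$. It equals $\alpha\theta'/2T$, because $\frac d{dt}\mathrm{Re}(\bar\zeta\eta)=2|\eta|^2-2\alpha q^2|\zeta|^2$. Yoshida's formula is equivalent to $\sin^2\theta=\sin\pi\ell$ after squaring, and differentiating this gives (16).

It remains to take the limit of $\beta$. The eigenvalue of $\tilde\phi_n$ is $p_n^2=h^{1/3}e_n$. The standard WKB asymptotics [17], after scaling, read
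$$
e_n\sim(c_*n)^{4/3},\qquad |\tilde\phi_n(0)|^2\sim\frac{h^{1/4}}{T\sqrt{p_n}}\qquad(n\to\infty,\ n\text{ even}).
$$
In particular $h\sim1/(c_*N)$, and $p_n\to p(s)$ when $n/N^{1/4}\to s$.

The function $f=\tilde\phi_n/\tilde\phi_n(0)$ solves $f_{YY}=(hY^4-p_n^2)f$ with $f(0)=1$ and $f_Y(0)=0$. So it tends to $\cos pY$ locally uniformly. The quantity $f_Y^2+(p_n^2-hY^4)f^2$ decreases with $|Y|$. Hence $f^2\le2$ on $|Y|\le ch^{-1/6}$, for all $n$. Outside that interval, the $L^2$ norm of $\Phi^k$ is $O(h^\infty)/(1+k^2)$. Dominated convergence gives
$$
N^{1/4}|\beta_{k,n}|^2\to\frac{2\pi|b_k(p)|^2}{Tc_*^{1/4}\sqrt p}=2\rho_k(s).
$$

Define the probability density $\rho^N_k(s)=\frac12N^{1/4}|\beta_{k,n}|^2$ for $n\le N^{1/4}s<n+2$. The entropy of $\beta$ is exactly $\frac14\log N-\sum_k\int\rho^N_k\log(2\rho_k^N)\,ds$. We have shown that $\rho^N\to\rho$ pointwise, and the same estimates give
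$$
\rho^N_k(s)\le C\,\frac{1+s^{-1/3}}{1+k^2}.
$$
This justifies passing to the limit on bounded sets of $(k,s)$.

The mean of $|k|+s$ is uniformly bounded, because $\|\partial_t\Phi\|$ and $\langle\Phi,(A_y/h)\Phi\rangle$ are. The tails of $\rho^N\log_+\rho^N$ are then uniformly small by the last display. Those of the negative part are uniformly small by
$$
-\rho^N\log\rho^N\le3\rho^N\log(1+|k|+s)+(1+|k|+s)^{-3}.
$$
This proves (15). ∎

We turn to the role of stability. By Theorem 2, a channel state has almost all its weight in the box $|k|\le R_0$, $\varepsilon_n\le R_0h$, when $R_0$ is large. The function $S_\infty(\alpha)$ is defined for all stable $\alpha$. It is continuous, since the exponential bounds above are locally uniform.

**Theorem 3.** *(a) Suppose $\alpha>0$ and $|\mathrm{Tr}J(\alpha)|\ge2$. For each $R_0$, the weight in the box tends to zero as $N\to\infty$, uniformly over all normalized eigenfunctions.*

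*(b) As $\alpha$ approaches an end $\alpha_c>0$ of a stable window from inside,*
$$
S_\infty(\alpha)\sim\kappa_d\log\frac1{|\alpha-\alpha_c|},\qquad \kappa_1=1,\quad\kappa_2=\tfrac78. \tag{18}
$$

Part (a) has no exceptional set. It covers the values $\alpha=90$ and $96$ studied in [2].

*Proof of (a).* Let $\Psi_N$ be any normalized eigenfunctions, with eigenvalues $\nu_N$. We first show that $\mathcal E^*\Psi_N\to0$ weakly. Along a subsequence with $|\nu_N|\to\infty$, this follows from
$$
\nu_N\langle\Psi_N,\mathcal Ef\rangle=\langle\Psi_N,L\mathcal Ef\rangle=O(1),\qquad f\in\mathcal S .
$$

Along a subsequence with $\nu_N\to\nu$, (5) shows that any weak limit satisfies $Kv=\nu v$ as a distribution. Then $v(t)=e^{i\nu t}\mathcal U(t)v(0)$, where $\mathcal U$ is the propagator of $-\partial_Y^2+\omega^2Y^2$. So $\mathcal U(T)v(0)=e^{-i\nu T}v(0)$. But $\mathcal U(T)$ is a metaplectic operator for $J\ne\pm1$. Up to a phase, it is unitarily equivalent on even functions to a nontrivial dilation or to multiplication by $e^{\pm iY^2}$. Neither has an $L^2$ eigenvector, so $v=0$.

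For $d=1$ the box contains a fixed finite set of indices, and we are done. For $d=2$ we must show that $\langle\Psi_N,\phi_{N+2k}\otimes g\rangle\to0$ for fixed $k$ and any unit vectors $g=g_N(Y)$ in the subspace $A_y\le R_0h$. Split $g$ with a smooth even cutoff at $|Y|\asymp Y_0\ge1$. Since $\|\partial_Yg\|^2\le R_0$, the inner part stays in a compact set, and its contribution tends to zero.

Let $B$ be $\phi_{N+2k}$ times the outer part, which vanishes for $|Y|\le Y_0$. With $f=(\alpha x^2Y^2-\nu_N-i\epsilon Y^2)^{-1}$ and $L_0=L-\alpha V$,
$$
B=(L-\nu_N)(fB)-L_0(fB)-i\epsilon Y^2fB .
$$
We treat the three terms in turn.

- The first is orthogonal to $\Psi_N$.
- On $|Y|\ge Y_0$, $f$ and its first two derivatives are at most $C_\epsilon(1+x^2)^2Y_0^{-2}$, uniformly in $\nu_N$. The vectors $L_0B$, $h\partial_xB$ and $\partial_YB$ stay bounded after multiplication by powers of $x$. So the second term has norm at most $C_\epsilon Y_0^{-2}$.
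- The third has norm at most $\sup_{c\in\mathbb R}\|\epsilon(\alpha x^2-c-i\epsilon)^{-1}\phi_{N+2k}\|$. Its upper limit in $N$ vanishes as $\epsilon\to0$, because $|\phi_{N+2k}|^2dx$ converges weakly to the distribution of $q(t)$, which has no atoms.

Let $N\to\infty$, then $Y_0\to\infty$, and then $\epsilon\to0$. ∎

*Proof of (b).* Since $\omega^2$ is even in $t$, both diagonal entries of $J$ equal $\cos\theta$, and $J_{12}J_{21}=-\sin^2\theta$. The Floquet solution has $\zeta(0)=r_0$ and $\eta(0)=i/r_0$, where
$$
r_0^2=J_{12}/\sin\theta,\qquad r_0^{-2}=-J_{21}/\sin\theta .
$$
Exactly one of $J_{12},J_{21}$ vanishes at $\alpha_c$. So $R=\max(r_0,1/r_0)$ satisfies $R^2\asymp1/|\sin\theta|$. Up to a constant phase, $\zeta/R$ converges in $C^\infty[0,T]$ to a nonzero real solution $\xi$ at $\alpha_c$, which is periodic or antiperiodic. By (4), $\theta'\asymp R^2$. Thus $|(\cos\theta)'|\asymp1$, and
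$$
R\asymp|\alpha-\alpha_c|^{-1/4}.
$$
Put $\Lambda=R^4$ for $d=1$ and $\Lambda=R^{7/2}$ for $d=2$. We must prove that $S_\infty\sim\log\Lambda$.

The equation $K\Phi=\lambda\Phi$ and Gaussian moments give $\|\partial_t\Phi\|=O(R^2)$. So the mean of $|k|$ is $O(R^2)$. The mean of $n$ is $O(R^2)$ for $d=1$, and the mean of $s$ is $O(R^{3/2})$ for $d=2$. Comparison with exponential distributions gives $S_\infty\le\log\Lambda+C$.

For the lower bound, write the limit law as $|\mathcal F|^2$. Here $\mathcal F=b_{k,n}$ with counting measure, or $\mathcal F=(2\,dp/ds)^{1/2}b_k(p)$ with measure $ds$ on each row. We claim that for each $\epsilon>0$, and $\alpha$ near $\alpha_c$,
$$
\mathcal F=\mathcal F_1+\mathcal F_2,\qquad |\mathcal F_1|^2\le C_\epsilon/\Lambda,\qquad\|\mathcal F_2\|_2\le\epsilon. \tag{19}
$$
We use van der Corput's lemma [18]: if $|\ddot\varphi|\ge\tau$ on an interval, then
$$
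\Big|\int e^{i\varphi}g\,dt\Big|\le C\tau^{-1/2}\Big(\sup|g|+\int|\dot g|\Big).
$$

For $d=2$, the phase in (14) is $-\frac12p^2\mathrm{Re}(\zeta/\eta)-k\Omega t$, and $\zeta/\eta\to2\xi/\dot\xi$. This limit is meromorphic and has a pole, so it is not affine. Choose a finite union $\mathcal T\subset[0,T]$ of closed intervals, of nearly full measure, that avoids its poles and the zeros of its second derivative. Define $\mathcal F_1$ by keeping only $t\in\mathcal T$ and $p\ge\delta R$. By Parseval's identity, $\|\mathcal F_2\|_2\le\epsilon$ for suitable $\mathcal T$ and then small $\delta$.

On $\mathcal T$, the remaining amplitude and its derivative are $O(R^{-1/2})$, and $\tau\ge cR^2$. The integral is therefore $O(R^{-3/2})$, uniformly in $k$. Since $dp/ds\asymp p^{-1/2}$, (19) follows.

For $d=1$, the phase in (13) is $\frac n2\arg z-k\Omega t$. The derivative of $\frac12\arg z$ converges in $C^\infty$ to
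$$
-2-\frac{2\alpha_cq^2\xi^2}{\xi^2+\dot\xi^2/4},
$$
which is analytic and nonconstant. Choose $\mathcal T$ avoiding its critical points, and keep only $n\ge\delta R^2$. The weight at $n<\delta R^2$ is at most $\sum_{n<\delta R^2}CR^{-1}(1+n)^{-1/2}=O(\sqrt\delta+1/R)$.

Here $|\zeta-i\eta|\asymp R$, and $-R^2\log|z|$ converges smoothly to a positive function. So the amplitude, including the factor $2^{-n/2}\binom n{n/2}^{1/2}$, is $O(R^{-1})$ together with its derivative. Again $\tau\ge cR^2$, and (19) follows.

The set where $|\mathcal F|^2>(\log\Lambda)/\Lambda$ has measure at most $\Lambda/\log\Lambda$. By (19), its probability tends to zero. Its complement therefore contributes at least $(1-o(1))\log\Lambda$ to the entropy.

For $d=1$, the set itself contributes a nonnegative amount. For $d=2$, (17) and $1/|\eta|\le|\zeta|\le CR$ give $\sum_k\rho_k\le CRs^{-1/3}$. The part with $s<R^{-3}$ then contributes at least $-O(R^{-1}\log R)$. On the rest $\rho_k\le CR^2$, so it contributes at least $-o(\log R)$. This proves (18). ∎

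Channel localization in these two models is thus governed by the stability of the orbit. It occurs for all stable couplings outside a set of dimension zero, and for no marginal or unstable coupling. By (18), $S_\infty$ attains its minimum strictly inside each window with positive ends. At fixed couplings, the entropy dips at the pitchfork reported in [2] therefore do not survive the limit $N\to\infty$.

This does not conflict with the numerical data of [2,3], which concern quantum numbers of a few hundred at most. Our estimates give no explicit threshold in $N$ and are not uniform as $\alpha\to\alpha_c$. We have not located the set $Z$, nor determined the entropy at a bifurcation itself. The crossover in which $\alpha\to\alpha_c$ together with $N\to\infty$ remains open.

---

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] M. S. Santhanam, V. B. Sheorey and A. Lakshminarayan, arXiv:chao-dyn/9704002.

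[3] M. S. Santhanam, V. B. Sheorey and A. Lakshminarayan, arXiv:0707.0041.

[4] B. Eckhardt, G. Hose and E. Pollak, Phys. Rev. A **39**, 3776 (1989).

[5] J. P. Keating and S. D. Prado, arXiv:nlin/0010022.

[6] V. M. Babich and V. F. Lazutkin, in *Topics in Mathematical Physics*, Vol. 2 (1968); J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976).

[7] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972).

[8] A. Hassell, Ann. of Math. **171**, 605 (2010).

[9] S. Gomes and A. Hassell, arXiv:1811.11346.

[10] Z. Li and M. Zworski, arXiv:2609.36501.

[11] E. Mourre, Commun. Math. Phys. **78**, 391 (1981); F. Wegner, Z. Phys. B **44**, 9 (1981).

[12] H. Yoshida, Celest. Mech. **32**, 73 (1984).

[13] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[14] H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).

[15] Y. Colin de Verdière, Math. Z. **171**, 51 (1980); S. Vũ Ngọc, *Systèmes intégrables semi-classiques: du local au global* (SMF, 2006); see also A. Ifa, H. Louati and M. Rouleux, arXiv:1702.06758, Sec. 4.

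[16] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chs. 7 and 8.

[17] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[18] E. M. Stein, *Harmonic Analysis* (Princeton, 1993), Ch. VIII.
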